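\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\g}}
\newcommand{\A}{A_{2n-1}^{(1)}}
\newcommand{\At}{A_{2n}^{(2)}}
\newcommand{\Atd}{A_{2n}^{(2)\dagger}}
\newcommand{\Cn}{C_n^{(1)}}
\newcommand{\Dt}{D_{n+1}^{(2)}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\Lab}{\overline{\La}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\phib}{\overline{\phi}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\wt}{\mathrm{wt}}
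\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Odd riggings and virtual crystals of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okado, Schilling and Shimozono characterized the virtual paths of
types $\At$ and $\Cn$, for tensor products of single columns, by
parity conditions on self-dual rigged configurations of type $\A$. We
count, for arbitrary rectangles, the strings that violate such
conditions. The number of odd riggings in the middle partition is the
number of zeros in the orthogonal tableaux that make up the path. The
number of strings whose length and rigging differ in parity is the
number of rows that fall short of their rectangle by an odd amount.
Together with the weight, these two span all statistics of the rigged
configuration that are sums over tensor factors. We obtain a
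three-parameter fermionic formula, which for columns computes
Koornwinder polynomials at $t=0$ with two free parameters. We also
extend the characterization of virtual paths to all tensor products in
all non-simply-laced affine types, including $G_2^{(1)}$, $D_4^{(3)}$,
$F_4^{(1)}$ and $E_6^{(2)}$.
\end{abstract}

\maketitle

\section{Introduction}

The states of a solvable lattice model can be labeled in two ways. The
corner transfer matrix method leads to paths, that is, highest weight
elements in tensor products of Kirillov--Reshetikhin (KR) crystals
$B^{r,s}$. The Bethe Ansatz leads to rigged configurations. In type
$A$ the two are related by the bijection $\phib$ of Kirillov,
Schilling and Shimozono \cite{KSS}. This bijection is far from local:
a single string of a rigged configuration may depend on every tensor
factor of the path.

\subsection{Virtual crystals}
Okado, Schilling and Shimozono \cite{OSS1} introduced virtual crystals
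$V^{r,s}$ of types $\Dt$, $\At$, $\Atd$ and $\Cn$ inside crystals of
type $\A$. Their main theorem \cite[Theorem 7.1]{OSS1} describes the
image under $\phib$ of the virtual paths made of single columns. In
type $\Dt$ it consists of the self-dual rigged configurations. In type
$\At$ the riggings of the middle partition $\nu^{(n)}$ must also be
even, and in type $\Cn$ so must its parts. They conjectured the same
for all rectangles, and conjectured that in type $\Atd$ each rigging
of $\nu^{(n)}$ has the parity of its part. Virtual crystals and virtual
rigged configurations for the other types were defined in \cite{OSS2}.

The nonexceptional types have since been settled, by Okado \cite{O}
for the crystals and by Okado, Schilling and Scrimshaw \cite{OSSc} for
the bijection. For the exceptional types there are results on single
columns and on special nodes, due to Pan and Scrimshaw \cite{PS} and
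to Scrimshaw \cite{S}. Theorem \ref{thm:image} below gives the
characterization for every type, every tensor product and every
element, highest weight or not. Like \cite[Theorem 7.1]{OSS1}, it is a
statement about the virtual crystals themselves. We do not discuss
their identification with crystal bases of modules in the exceptional
types.

\subsection{Odd riggings}
The characterization says that certain counts of strings vanish if and
only if each tensor factor satisfies a condition of its own. Our main
result is that the counts themselves are local. Each factor $b_k$ of a
self-dual element $b_L\ot\dots\ot b_1$ is a Kashiwara--Nakashima
tableau of type $B_n$ inside a rectangle. Let $z(b_k)$ be its number of
zeros, and let $o(b_k)$ be the number of rows of odd length in its
complement in the rectangle. Theorem \ref{thm:count} states that
\begin{align*}
\#\{\text{strings of $\nu^{(n)}$ with odd rigging}\}
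 &=\textstyle\sum_k z(b_k),\\
\#\{\text{strings of $\nu^{(n)}$ with length $+$ rigging odd}\}
 &=\textstyle\sum_k o(b_k).
\end{align*}
The parity conditions proved or conjectured in \cite{OSS1} are the
cases in which one or both of these numbers are zero. By Theorem
\ref{thm:unique} there are no further identities of this kind, apart
from those given by the weight.

\subsection{Fermionic formulas}
As a consequence, the fermionic formulas of the four types
\cite{HKOTT,OSS1} are specializations of one formula with two extra
parameters (Theorem \ref{thm:fermi}). For columns these parameters
turn out to be two of the parameters of the Koornwinder polynomials
(Theorem \ref{thm:K}). For columns $o$ just counts missing boxes, and
this count was used to refine the energy by Choi, Kim and Lee
\cite{CKL}. Relations between one dimensional sums for columns and
Koornwinder polynomials are studied in \cite{GILL}.

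\subsection{Separation of colors}
All our proofs reduce to rank one. After extremal vectors are added at
both ends, the combinatorial $R$-matrix moves any element into a
product of pieces that each involve a single node of the Dynkin
diagram. This idea comes from soliton cellular automata of type $A$;
see Takagi \cite{T} and \cite{KOSTY}. We justify it by applying the
operators $e_i^{\max}$ along long reduced words, a device of Akasaka
and Kashiwara \cite{AK}.

\subsection{Content of the paper}
Section \ref{sec:crystal} contains the general crystal theory. Colors
are separated in Section \ref{sec:KR}. Section \ref{sec:RC} describes
the rigged configuration bijection in the form we need, which includes
type $E_6^{(1)}$. Virtual crystals and the two statistics are treated
in Section \ref{sec:virtual}. The main theorems and the fermionic
formulas are in Section \ref{sec:fermi}, and the main theorems are
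proved in Appendix \ref{app}.

\section{Crystal theory}\label{sec:crystal}

This section gives a criterion for a virtual crystal to be aligned.

\subsection{Crystals}
Let $\g$ be an affine Kac--Moody algebra with nodes $I=\{0,\dots,n\}$,
where $n\ge2$, simple roots $\alpha_i$, coroots $h_i$, null root
$\delta$ and Weyl group $W$. Put $I_0=I\setminus\{0\}$. Let $\Pb$ and
$\Qb$ be the classical weight and root lattices and $\Lab_a$ the
classical fundamental weights. We regard classical weights as weights
of level zero modulo $\delta$, and write $\bar\beta$ for the class of a
root $\beta$.

Crystals are finite, with weights in $\Pb$ and operators $e_i,f_i$. We
put $e_i^{\max}b=e_i^{\ve_i(b)}b$. Tensor products are ordered as in
\cite{OSS1}. Thus $f_i$ acts on the left factor of $x\ot y$ if and only
if $\ve_i(x)\ge\vp_i(y)$, and
\begin{align*}
\ve_i(x\ot y)&=\ve_i(y)+\max(0,\ve_i(x)-\vp_i(y)),\\
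\vp_i(x\ot y)&=\vp_i(x)+\max(0,\vp_i(y)-\ve_i(x)).
\end{align*}
The right factor of $e_i^{\max}(x\ot y)$ is always $e_i^{\max}y$. If
$\vp_i(y)=0$, then
\begin{equation}\label{eq:max}
\vp_i(x\ot y)=\vp_i(x),\qquad
e_i^{\max}(x\ot y)=e_i^{\max}x\ot e_i^{\max}y.
\end{equation}

A crystal is \emph{regular} if its restriction to each $K\subsetneq I$
is the crystal of a finite dimensional module. Its weight
multiplicities are then $W$-invariant. A regular crystal $B$ has
\emph{top} $\la$ if exactly one element $u=u(B)$ has weight $\la$, and
the \emph{depth}
\[
d(b)=\la-\wt(b)=\sum_{a\in I_0}d_a(b)\alpha_a
\]
of every $b\in B$ has coefficients in $\Z_{\ge0}$. For $K\subset I_0$,
the \emph{$K$-face} of $B$ consists of the elements whose depth is
supported on $K$. A \emph{path} is an element with $\ve_a=0$ for all
$a\in I_0$.

\subsection{Foldings}
We use the foldings $\g\hookrightarrow\gh$ of \cite{OSS2}:
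\begin{align*}
\Cn,\ \Dt,\ \At,\ \Atd&\hookrightarrow\A, &
B_n^{(1)},\ A_{2n-1}^{(2)}&\hookrightarrow D_{n+1}^{(1)},\\
F_4^{(1)},\ E_6^{(2)}&\hookrightarrow E_6^{(1)}, &
G_2^{(1)},\ D_4^{(3)}&\hookrightarrow D_4^{(1)}.
\end{align*}
Objects belonging to $\gh$ carry a hat. Each $i\in I$ corresponds to an
orbit $O_i$ of a diagram automorphism $\tau$ of $\gh$. We have
$O_0=\{0\}$, and no orbit contains adjacent nodes. For untwisted $\g$
put $\gamma_i=\mathrm{ord}(\tau)/|O_i|$. For twisted $\g$ put
$\gamma_i=1$, except that $\gamma_n=2$ for $\At$ and $\gamma_0=2$ for
$\Atd$. The embedding $\Psi$ of weights satisfies
\begin{equation}\label{eq:Psi}
\Psi(\alpha_i)=\gamma_i\sum_{j\in O_i}\hat\alpha_j,\qquad
\langle\hat h_j,\Psi(\xi)\rangle=\gamma_i\langle h_i,\xi\rangle
\quad(j\in O_i).
\end{equation}

The \emph{virtual operators} on a regular $\gh$-crystal are
$e_i=\prod_{j\in O_i}\hat e_j^{\gamma_i}$ and
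$f_i=\prod_{j\in O_i}\hat f_j^{\gamma_i}$. An element with weight in
the image of $\Psi$ is \emph{$i$-aligned} if the numbers $\hat\ve_j$,
$j\in O_i$, are equal and divisible by $\gamma_i$. An \emph{aligned
virtual crystal} is a subset, stable under the virtual operators, whose
elements are $i$-aligned for all $i$. The Cartesian product of two such
subsets is again one, and as a $\g$-crystal it is their tensor product
\cite[Section 6.4]{OSS1}.

\begin{theorem}[Kashiwara \cite{Ka2}; see also \cite{PS}]\label{thm:sim}
Let $K\subsetneq I$ and let $\xi$ be dominant for $K$. In the crystal of
highest weight $\Psi(\xi)$ for the diagram $\bigcup_{i\in K}O_i$, the
highest weight vector generates, under the virtual operators indexed by
$K$, an aligned copy of the $K$-crystal of highest weight $\xi$.
\end{theorem}

For the rest of this section $\g$ is not of type $\At$ or $\Atd$, so
that every $\bar\beta$ with $\beta$ real is a classical root. We also
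allow the trivial folding, with $\gh=\g$ and all $\gamma_i=1$.

\subsection{Alcoves}
Let $\Bh$ be a regular $\gh$-crystal with top $\Psi(\la)$. Embed $W$ in
$\widehat W$ by $s_i\mapsto\prod_{j\in O_i}\hat s_j$. This takes reduced
words to reduced words, and longest elements of finite parabolic
subgroups to longest elements. Put
$e_i^{\max}=\prod_{j\in O_i}\hat e_j^{\max}$. For a reduced word
$w=s_{i_1}\dotsm s_{i_l}$ define
\[
b[w]=e_{i_l}^{\max}\dotsm e_{i_1}^{\max}b .
\]
Say that $b$ is \emph{aligned along $w$} if $\wt(b)\in\Psi(\la+\Qb)$ and
$b[s_{i_1}\dotsm s_{i_{k-1}}]$ is $i_k$-aligned for $1\le k\le l$.

\begin{lemma}
Both notions are independent of the reduced word.
\end{lemma}
\begin{proof}
It suffices to treat one braid move, so let $w$ be the longest element
for a set $K$ of two nodes. For either word, $b[w]$ is the highest weight
vector in the component of $b$ for $\bigcup_{i\in K}O_i$; see \cite{Li}.
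If $b$ is aligned along one word, then it arises from $b[w]$ by virtual
operators. By Theorem \ref{thm:sim} it is aligned along the other word.
\end{proof}

View the real roots as affine functions on the space of real coweights
that take the value $1$ on $\delta$. Its directions are the linear
functionals $\mu$ on $\Pb\ot\RR$. The alcoves are the sets $wA_0$, where
$A_0=\{\alpha_i>0\text{ for all }i\}$. Points are always taken in open
alcoves, and a point of $wA_0$ is used as a name for $w$.

Write $y\preceq y'$ if every wall between $A_0$ and $y$ lies between
$A_0$ and $y'$. Then a reduced word for $y$ extends to one for $y'$, and
each added step $w\to ws_i$ crosses a wall on which a root $w\alpha_i$
vanishes that is positive at $y$ and negative at $y'$. If $p\in A_0$ and
$\mu,\mu'$ lie in one closed Weyl chamber, then
$p+\mu\preceq p+\mu+\mu'$.

Let $\pi$ be the map on weights of $\gh$ given by averaging over $\tau$
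and applying $\Psi^{-1}$. It commutes with $W$ and sends $\hat\alpha_j$,
$j\in O_i$, to $\alpha_i/(\gamma_i|O_i|)$. Put
$x_b(w)=w\pi(\wt\,b[w])$. For $ws_i>w$ we have
\begin{equation}\label{eq:jump}
x_b(ws_i)=x_b(w)-c\,\overline{w\alpha_i},\qquad
c=\frac1{\gamma_i|O_i|}\sum_{j\in O_i}\hat\vp_j(b[w])\ge0 .
\end{equation}
Always $\mu(x_b(w))\le\max\mu(W\la)$. If equality holds, say that $b$ is
\emph{$\mu$-maximal at $w$}.

\begin{lemma}\label{lem:ray}
If $b$ is $\mu$-maximal somewhere, then for every point $p$ it is
$\mu$-maximal at $p+t\mu$ for all large $t$.
\end{lemma}
\begin{proof}
By \eqref{eq:jump}, crossing a wall from $\beta>0$ to $\beta<0$ changes
$x_b$ by a nonnegative multiple of $-\bar\beta$, whichever side $A_0$ is
on. Summing over the walls between two points $y',y$ gives
$(y-y')(x_b(y)-x_b(y'))\ge0$. Let $b$ be $\mu$-maximal at $y'$, put
$y=p+t\mu$, and use that $x_b$ takes finitely many values.
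\end{proof}

\subsection{Full crystals}
Call a regular $\g$-crystal with top $\la$ \emph{full} if, for the
trivial folding, every $x_b$ takes all values in $W\la$.

\begin{lemma}\label{lem:full}
In a full crystal every element is carried to $u$ by a product of
operators $e_i^{\max}$. Tensor products of full crystals are full.
\end{lemma}
\begin{proof}
Some $b[w]$ has weight in $W\la$, hence lies in the classical component
of $u$. This proves the first claim. For the second, fix $p\in A_0$, a
direction $\mu$ and an element $x\ot y$. Choose $w$ on the ray $p+t\mu$
at which $y$ is $\mu$-maximal, and write $(x\ot y)[w]=x'\ot y[w]$. By
\eqref{eq:jump} the right factor has $\vp_i=0$ at every later step along
the ray. So $(x\ot y)[ww']=x'[w']\ot y[ww']$ for every later point $ww'$
of the ray, by \eqref{eq:max}. Lemma \ref{lem:ray}, applied to $x'$ and
$\mu\circ w$, shows that $x\ot y$ is eventually $\mu$-maximal. Now take
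$\mu$ in each open Weyl chamber.
\end{proof}

\subsection{Thin crystals}
Call $\Bh$ \emph{thin} if, for each $a\in I_0$, its $O_a$-face is the
$O_a$-component of $u$. Such a face has weight multiplicities one. For
an open Weyl chamber $C$, let $\la_C\in W\la$ be the weight at which the
functionals in $C$ are largest.

\begin{lemma}\label{lem:cross}
Let $\Bh$ be thin and let $b$ be aligned along $w$ and $\mu$-maximal at
$w$. Let $ws_i>w$ and $\beta=\overline{w\alpha_i}$. Assume that either
\begin{enumerate}
\item $\mu(\beta)<0$, or
\item $\pm\beta$ are precisely the classical roots on which $\mu$
vanishes.
\end{enumerate}
Then $b$ is aligned along $ws_i$ and $\mu$-maximal at $ws_i$. In case
{\rm(2)}, $x_b(ws_i)=\la_C$ for the chamber $C$ with
$\mu\in\overline C$ on which $\beta$ is negative.
\end{lemma}
\begin{proof}
Maximality follows from \eqref{eq:jump}. Write $\wt\,b[w]=\Psi(\xi)$
with $\xi\in\la+\Qb$. In case (1), \eqref{eq:jump} forces
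$\hat\vp_j(b[w])=0$ for $j\in O_i$. So
$\hat\ve_j(b[w])=-\gamma_i\langle h_i,\xi\rangle$, as required.

In case (2), choose $v\in W$ and $a\in I_0$ such that $\mu\circ wv$ is
dominant and $v\bar\alpha_a=\bar\alpha_i$. The classical roots of $\gh$
that $\pi$ sends to positive multiples of $\bar\alpha_i$ are the images
under $v$ of the $\hat\alpha_j$, $j\in O_a$. They form one $\tau$-orbit,
so they are the classes of the $\hat\alpha_j$, $j\in O_i$. The weights
at which $\mu\circ w\pi$ is largest are the images under $v$ of the
weights of the $O_a$-face. By thinness, the elements with these weights
form the $O_i$-component whose highest weight is $\Psi(v\la)$.

This component contains $b[w]$. Hence $v\la-\xi$ lies in
$\Qb\cap\RR\bar\alpha_i=\Z\bar\alpha_i$, say $v\la-\xi=k\bar\alpha_i$, and
$\hat\ve_j(b[w])=\gamma_ik$ for all $j\in O_i$. Finally
$x_b(ws_i)=ws_iv\la=\la_C$.
\end{proof}

\begin{prop}\label{pp:aligned}
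If $\Bh$ is thin, then $u$ generates an aligned virtual crystal, which is
a full regular $\g$-crystal with top $\la$.
\end{prop}
\begin{proof}
Fix $p\in A_0$. Call $b$ \emph{$C$-good} if it is aligned along every
point of $p+C$ and $x_b$ takes the value $\la_C$. By Lemma
\ref{lem:cross}(1), $u$ is good for the dominant chamber.

We claim that a $C$-good element $b$ is good for every adjacent chamber
$C'$. Choose $\mu$ in the relative interior of the common facet, and let
$y\in p+C'$. After moving $y$ away from $p$ along its ray, we may assume
that a wall parallel to $\mu$ separates $y$ from $p$. For large $t$, the
element $b$ is $\mu$-maximal at $p+t\mu$ by Lemma \ref{lem:ray}. It is
also aligned along $p+t\mu$, whose alcove meets $p+C$. Now
$p+t\mu\preceq y+t\mu$, and at each step between these two points
$\overline{w\alpha_i}$ is negative on $C'$. So Lemma \ref{lem:cross}
applies to every step, and case (2) occurs at least once. Thus $x_b$
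takes the value $\la_{C'}$ and $b$ is aligned along $y+t\mu$. Since
$y\preceq y+t\mu$, the claim follows.

So an element that is good for one chamber is good for all. Let $b$ be
good and $i\in I$, and choose $C$ on which $\bar\alpha_i$ is negative.
Far along any ray in $p+C$, every $w$ has a reduced word that begins with
$s_i$. Hence $b$ is $i$-aligned. If $b'=e_ib$ or $b'=f_ib$ is defined,
then $b'$ is aligned along these $w$ and $b'[w]=b[w]$. With Lemma
\ref{lem:ray} this shows that $b'$ is $C$-good.

All elements generated by $u$ are therefore good, which gives alignment
and fullness. Regularity follows from Theorem \ref{thm:sim}.
\end{proof}

\section{Crystals of simply-laced type}\label{sec:KR}

In this section and the next, $\g$ is of type $A^{(1)}$, $D^{(1)}$ or
$E_6^{(1)}$. We write $a\sim c$ for adjacent nodes.

\subsection{The crystals $B^{r,s}$}
We use two published results on the KR modules of these types.
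\begin{enumerate}
\item[(K1)] Each has a polarization, that is, a contravariant symmetric
form that is positive definite when $q$ is a positive infinitesimal. It
has a crystal pseudobase whose lattice consists of the vectors $v$ for
which $(v,v)$ is regular at $q=0$ \cite{KMN,OS,BS,NS}.
\item[(K2)] Its classical highest weights of depth $\sum d_a\alpha_a$ are
counted, with multiplicity, by the admissible rigged configurations with
$|\nu^{(a)}|=d_a$ for the single rectangle $(r,s)$ \cite{Na,DK}; see
Section \ref{sec:defRC}.
\end{enumerate}

The pseudobase modulo signs is a regular crystal with top $s\Lab_r$. If
$K\ni r$ is a subdiagram of $I_0$ of type $A$, then the $K$-face is the
irreducible $K$-crystal of highest weight $s\Lab_r$. Indeed, by (K2) its
paths are counted as for one rectangle of type $A$.

If $K$ has no edges, then the $K$-face is the $r$-string of $u$ for
$r\in K$, and is $\{u\}$ otherwise. This holds because reflection in a
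node $c\ne r$ of $K$ changes the sign of $d_c$. In particular the crystal
is thin. Also $d_r(x)=0$ implies $x=u$. To see this, conjugate $\wt(x)$
to be dominant for $I_0\setminus\{r\}$; the resulting depth $\beta$ has
$(\beta|\beta)\le0$.

Let $B^{r,s}$ be the connected component of $u$. It is the whole crystal:
this is well known in types $A$ and $D$, and in general it follows from
(K2) and Theorem \ref{thm:bij}. We call $r$ its \emph{color} and $s$ its
\emph{width}. For a sequence $R$ of pairs $(r_k,s_k)$ put
$B_R=B^{r_L,s_L}\ot\dots\ot B^{r_1,s_1}$. By Proposition
\ref{pp:aligned} and Lemma \ref{lem:full}, $B_R$ is full, and hence
connected.

\subsection{Combinatorial $R$-matrix}

\begin{lemma}
If $R'$ is a reordering of $R$, there is a unique isomorphism
$B_R\to B_{R'}$.
\end{lemma}
\begin{proof}
Uniqueness follows from connectedness. For existence consider two KR
modules $M,M'$. The products $M\ot M'$ and $M'\ot M$ are polarized, hence
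semisimple. They have the same composition factors, since the
Grothendieck ring is commutative. So the simple submodules generated by
the vectors of top weight are isomorphic. The isomorphism that matches
these vectors is an isometry, because a contravariant form on such a
module is determined by the norm of the generator. It therefore preserves
the lattices and induces the required map.
\end{proof}

Write $b\equiv b'$ if $b$ and $b'$ correspond under such an isomorphism.
This relation respects tensor products. If $x\ot y\equiv x'\ot y'$ with
$x,x'$ in the same $B_R$, then $x=x'$ and $y\equiv y'$, and likewise for
right factors.

Let $K\subset I_0$ be a subdiagram of type $A$ containing all colors of
$R$. Then on $K$-faces $\equiv$ is the relation for the affine type $A$
algebra attached to $K$, since a product of two rectangles is
multiplicity free.

A \emph{vacuum} is an element $u(B_R)$. An element of $B_R$ is
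\emph{$K$-pure} if it lies in the $K$-face and all colors of $R$ lie in
$K$. We write $a$-pure for $\{a\}$-pure, and identify such elements with
elements of type $A_1^{(1)}$.

If $u,u'$ are the vacua of single factors of colors $a\ne c$, then
applying $f_c^lf_a^k$ to $u\ot u'\equiv u'\ot u$ gives
\begin{equation}\label{eq:comm}
f_a^ku\ot f_c^lu'\equiv f_c^lu'\ot f_a^ku
\qquad\text{if $l=0$ or $a\not\sim c$.}
\end{equation}
So if $K$ has no edges, a $K$-pure element commutes with every vacuum
whose colors lie outside $K$.

\subsection{Separation of colors}

\begin{lemma}\label{lem:absorb}
Let $U$ be a vacuum with set of colors $K$, and let $b\in B_R$. For large
$N$ the following holds. If $U^{\ot N}\ot b\equiv b'\ot y$ or
$b\ot U^{\ot N}\equiv y\ot b'$ with $b'\in B_R$, then $d_c(b')=0$ for all
$c\in K$.
\end{lemma}
\begin{proof}
Move the copies of $U$ through $B_R$ one at a time. The depth of the
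factor in $B_R$ can only decrease, so it becomes constant, say $\beta$.
From then on each copy of $U$ emerges unchanged. In either case we get,
for every $N$, elements $x,x'\in B_R$ of depth $\beta$ with
\[
U^{\ot N}\ot x\equiv x'\ot U^{\ot N}.
\]
Let $\mu(\alpha_c)$ be $1$ for $c\in K$ and $0$ for
$c\in I_0\setminus K$. On a ray from $A_0$ in the direction $\mu$, choose
$w$ at which all elements of $B_R$ are $\mu$-maximal, and fix a reduced
word for $w$. At each step $v\to vs_i$ the root $\overline{v\alpha_i}$ is
negative and its support meets $K$. Hence
$\vp_i(U[v])=0<\ve_i(U[v])$.

For large $N$ the left side has $\vp_i=0$ at every step. Indeed, suppose
it has become $U[v]^{\ot(N-m)}\ot y$, with $m$ bounded independently of
$N$ and $x$. For $k=\vp_i(y)$ we have $\vp_i(U[v]^{\ot k}\ot y)=0$, so
\eqref{eq:max} gives $\vp_i=0$ and the same form after the step.

By \eqref{eq:max} applied to the right side, $\vp_i(x'[v])=0$ at every
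step. So $\wt(x')=x_{x'}(w)$ by \eqref{eq:jump}, and $\mu(\beta)=0$.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $R,R'$ have no color in common, and let $U,U'$ be their vacua. If
$U'\ot x\equiv U\ot y$ with $x\in B_R$ and $y\in B_{R'}$, then $x=U$.
\end{lemma}
\begin{proof}
On both sides the operators $e_a$, $a\in I_0$, act on the right factor.
So one sequence of them raises $x$ and $y$ to paths of the same depth
$\beta$. Each color $a$ is missing from $R$ or from $R'$, whence
$\langle h_a,\beta\rangle\le0$. Thus $\beta=0$. If the sequence were
nonempty, its last index would be a color of both $R$ and $R'$.
\end{proof}

\begin{prop}\label{pp:sep}
Let $I_0=K_1\sqcup\dots\sqcup K_m$, where no $K_l$ has an edge, and let
$U_l$ be a vacuum with set of colors $K_l$. For every $b\in B_R$ we have
\begin{equation}\label{eq:sep}
U\ot b\ot U'\equiv p_m\ot\dots\ot p_1,\qquad\text{$p_l$ being $K_l$-pure,}
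\end{equation}
where $U$ is a product of copies of $U_1,\dots,U_{m-1}$ and $U'$ is a
product of copies of $U_2,\dots,U_m$.
\end{prop}
\begin{proof}
We prove this for $(K_1\cup\dots\cup K_m)$-pure elements by induction on
$m$, without assuming that the union is $I_0$. The case $m=1$ is trivial.
Put $K=K_m$, $K'=K_1\cup\dots\cup K_{m-1}$ and
$Y=U_{m-1}\ot\dots\ot U_1$. By \eqref{eq:comm} it suffices to find $M,N$
with
\[
Y^{\ot M}\ot b\ot U_m^{\ot N}\equiv p\ot y,
\]
where $p$ is $K$-pure and $y$ is $K'$-pure. For this use induction on
$\sum_{c\in K}d_c(b)$. If the sum is zero, move the factors with colors
in $K$ to the left. They become vacua, and we are done.

Otherwise Lemma \ref{lem:absorb} gives $b\ot U_m^{\ot N}\equiv x\ot b'$
with $x$ not a vacuum. It also gives $Y^{\ot M}\ot x\equiv p\ot y$, where
$p$ is $K$-pure and lies in the same crystal as $x$. By Lemma
\ref{lem:coprime}, $p$ is not a vacuum. So the inner induction applies to
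$y\ot b'$, and the copies of $Y$ that it needs commute with $p$.
\end{proof}

\begin{remark}\label{rem:sep}
If further vacua are added at either end of \eqref{eq:sep}, then by
\eqref{eq:comm} their factors with colors in $K_l$ are simply added at the
same end of $p_l$. In particular, all $p_l$ become paths when enough
copies of $U_1,\dots,U_m$ are added on the right.
\end{remark}

\section{Rigged configurations}\label{sec:RC}

\subsection{Definitions}\label{sec:defRC}
A \emph{string} is a pair $(i,x)$ of a length $i\ge1$ and a rigging
$x\in\Z$. A \emph{rigged configuration} $\rho$ consists of a finite
multiset $\rho^{(a)}$ of strings for each $a\in I_0$. Their lengths form a
partition $\nu^{(a)}$. For a partition $\xi$ let
$Q_i(\xi)=\sum_k\min(i,\xi_k)$. Let $\xi^{(a)}(R)$ be the partition formed
by the widths of color $a$ in $R$. The \emph{vacancy numbers} are
\[
P_i^{(a)}=Q_i(\xi^{(a)}(R))-2Q_i(\nu^{(a)})
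 +\sum_{c\in I_0,\ c\sim a}Q_i(\nu^{(c)}).
\]
The \emph{corigging} of $(i,x)\in\rho^{(a)}$ is $P_i^{(a)}-x$. The string
is \emph{singular} if this is zero. We call $\rho$ \emph{admissible}, and
write $\rho\in\RC(R)$, if all riggings and coriggings are nonnegative. All
vacancy numbers are then nonnegative, by concavity between the lengths
that occur.

Let $T_\xi$ be the operation $(i,x)\mapsto(i,x+Q_i(\xi))$. For
$U=u(B_R)$, let $T_U$ act on each $\rho^{(a)}$ by $T_{\xi^{(a)}(R)}$.

\subsection{The bijection in type $A$}\label{sec:typeA}
In type $A$, $\phib$ is a bijection from the paths in $B_R$ to $\RC(R)$
\cite{KSS}; the algorithm is recalled in \cite[Section 5]{OSS1}.

In rank one it reads as follows. To obtain $\phib(f^ku\ot p)$ from
$\phib(p)$ one performs $k$ steps. In the vacancy numbers, the new factor
is counted with width $t-1$ before step $t$ and with width $t$ after it.
At each step the longest singular string is lengthened by one and made
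singular again. If there is none, a singular string of length one is
created. No other rigging changes.

In higher rank, adding an $a$-pure factor changes $\rho^{(a)}$ by the same
rule and leaves the other strings alone. On paths, $\Phi=\phib$ has the
following properties.
\begin{enumerate}
\item[(P1)] If $b\equiv b'$, then $\Phi(b)=\Phi(b')$.
\item[(P2)] $\Phi(U\ot b\ot U')=T_{U'}\Phi(b)$ for all vacua $U,U'$.
\item[(P3)] Let $a_1,\dots,a_n$ be any ordering of $I_0$, and let $p_a$ be
an $a$-pure path for each $a$. Let $\phib(p_a)$ be its rigged
configuration of rank one, with partition $\nu^{(a)}$. Then
\[
\Phi(p_{a_n}\ot\dots\ot p_{a_1})^{(a_k)}
=\Bigl(\prod_{l<k,\ a_l\sim a_k}T_{\nu^{(a_l)}}\Bigr)\phib(p_{a_k}).
\]
\end{enumerate}
Property (P1) is proved in \cite{KSS}. The other two are read off from the
algorithm. A vacuum selects no strings, and the selection is unaffected
when one function of the length is added to both the riggings and the
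vacancy numbers of a color.

In rank one, \emph{dilation by $\gamma$} replaces each factor
$f^ku(B^{1,s})$ by $f^{\gamma k}u(B^{1,\gamma s})$, and each string $(i,x)$
by $(\gamma i,\gamma x)$.

\begin{lemma}\label{lem:dilate}
In rank one, $\phib$ commutes with dilation. A path with widths divisible
by $\gamma$ is a dilation if and only if all its lengths and riggings are
divisible by $\gamma$.
\end{lemma}
\begin{proof}
We show that step $t$ corresponds to $\gamma$ steps for the dilated path.
Let step $t$ select a string of length $l$, where $l=0$ if a string is
created. Then $l\ge t-1$. In the dilated configuration, strings longer
than $\gamma l$ have length at least $\gamma(l+1)\ge\gamma t$ and corigging
at least $\gamma$. Each of the next $\gamma$ steps lowers these coriggings
by $2-1=1$. So all $\gamma$ steps lengthen the same string, and the result
is again the dilation. The second claim follows because $\phib$ is
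bijective.
\end{proof}

\subsection{The bijection in simply-laced type}

\begin{theorem}\label{thm:bij}
There is a unique family of maps $\Phi$ from the crystals $B_R$ to rigged
configurations that satisfies {\rm(P1)--(P3)}. It has
$|\nu^{(a)}|=d_a(b)$, and it restricts to a bijection from the paths in
$B_R$ to $\RC(R)$. In type $A$ this restriction is $\phib$.
\end{theorem}
\begin{proof}
Fix an ordering of $I_0$ and apply Proposition \ref{pp:sep} and Remark
\ref{rem:sep} to the partition into single nodes. Then (P1)--(P3) force
the value of $\Phi(b)$. This proves uniqueness and the statement on type
$A$. The forced value does not depend on the vacua used: two choices have
a common enlargement, and Remark \ref{rem:sep} and (P2) in rank one apply.
The resulting map satisfies (P1) and (P2). It is injective on $B_R$, since
the $p_a$ can be recovered from it.

Next compare two orderings that differ by exchanging consecutive colors
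$a,c$. With enough vacua both separations exist, and they differ only by a
relation $p_a\ot p_c\equiv p'_c\ot p'_a$. If $a\not\sim c$, then
$p'_a\equiv p_a$ and $p'_c\equiv p_c$ by \eqref{eq:comm}. If $a\sim c$,
this is a relation of type $A_2^{(1)}$, where (P1) and (P3) are known. In
both cases the two values of $\Phi(b)$ agree. Hence (P3) holds for all
orderings.

For a color $a$ we use two separations. With $a$ at the right end,
\begin{equation}\label{eq:right}
U\ot b\ot U'\equiv y\ot p_a,\qquad d_a(y)=0,
\quad\text{$a$ not a color of $U'$}.
\end{equation}
Here $\ve_a(p_a)=\ve_a(b)$. So if $b$ is a path, then $p_a$ is a path and
$\Phi(b)^{(a)}=\phib(p_a)$. With $a$ at the left end,
\begin{equation}\label{eq:left}
U\ot b\ot U'\equiv p_a\ot y,\qquad\text{$a$ not a color of $U$},
\end{equation}
and we may take $p_a$ to be a path. Here $\Phi(b)^{(a)}$ and $\phib(p_a)$
have the same lengths and coriggings. It follows that $\Phi$ maps paths
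into $\RC(R)$.

Let $\rho\in\RC(R)$. For large vacua $U_1=u(B_{R_1})$ and
$U_2=u(B_{R_2})$, property (P3) and the rank one bijection give a path
$b\in B_{R_1}\ot B_R\ot B_{R_2}$ with $\Phi(b)=T_{U_2}\rho$. We show that
the added factors of $b$ are vacua and can be removed one at a time.

Let $b=x\ot b'$, where $x\in B^{a,s}$ is an added factor, and put
$u=u(B^{a,s})$. The coriggings of color $a$ and length $i$ are at least
$\min(i,s)$. So in \eqref{eq:left} we have $p_a\equiv u\ot p'$, by the rank
one bijection. Hence $U\ot x\equiv u\ot y'$ for some $y'$, and $x=u$ by
Lemma \ref{lem:coprime}. The element $b'$ is a path.

Now let $b=b'\ot x$, where $x\in B^{a,s}$ is an added factor. The riggings
of color $a$ and length $i$ are at least $\min(i,s)$. So in
\eqref{eq:right} we have $p_a\equiv p'\ot u$ with $p'$ a path. Hence
$x\ot U'\equiv y'\ot u$ and $U\ot b'\ot y'\equiv y\ot p'$ for some $y'$.
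The last element has $\ve_a=0$, so $\ve_a(y')=0$. Put $\beta=d(x)=d(y')$.
As $a$ is not a color of $y'$, we get $\langle h_a,\beta\rangle\le0$. As
$x$ is a path, $\langle h_c,\beta\rangle\le0$ for $c\ne a$. Thus $\beta=0$,
$x=u$ and $y'=U'$. Finally $\ve_a(b')=\ve_a(y\ot p')=0$, and
$\ve_c(b')=\ve_c(b)=0$ for $c\ne a$. So $b'$ is a path.
\end{proof}

\section{Virtual crystals}\label{sec:virtual}

We return to a folding $\g\hookrightarrow\gh$. The crystals of Section
\ref{sec:KR} for $\gh$ are now written $\Bh^{j,s}$.

\subsection{The virtual crystals $V^{r,s}$}
Following \cite{OSS1,OSS2}, put
\[
\Vh^{r,s}=\begin{cases}
\Bh^{n,s}\ot\Bh^{n,s}&\text{if $r=n$ and $\g=\At,\Atd$,}\\
\bigotimes_{j\in O_r}\Bh^{j,\gamma_rs}&\text{otherwise.}
\end{cases}
\]
Let $V^{r,s}$ be the subset generated from $u$ by the virtual operators.
Let $V_R\subset\Vh_R$ be the corresponding Cartesian products.

\begin{prop}\label{pp:V}
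Let $\g\ne\At,\Atd$. Then $V_R$ is aligned and full. The isomorphism that
reorders the factors $\Vh^{r,s}$ maps $V_R$ onto $V_{R'}$. The $O_r$-pure
elements of $V^{r,s}$ are the $f_r^ku$ with $0\le k\le s$.
\end{prop}
\begin{proof}
By the description of faces in Section \ref{sec:KR}, $\Vh^{r,s}$ is thin.
So Proposition \ref{pp:aligned} and Lemma \ref{lem:full} give the first
claim. In particular $V_R$ is generated by $u$, which gives the second.
The third follows from $r$-alignment.
\end{proof}

\subsection{Self-dual crystals}
For the rest of this section $\gh=\A$, and $e_i,f_i,V^{r,s}$ refer to
$\g=\Dt$. Put
\[
S^{r,s}=V^{r,s}\quad(r<n),\qquad S^{n,s}=V^{n,s}\ot V^{n,s},\qquad
\St^{n,s}=V^{n,2s}.
\]
These are the sets of self-dual elements in the ambient crystals for $\At$,
$\Atd$ and $\Cn$ \cite[Section 6.12]{OSS1}. In detail, let
$x\mapsto x^{\vee*}$ be the map $\Bh^{j,s}\to\Bh^{2n-j,s}$ induced by
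$\tau$. Then $S^{r,s}$ consists of the
$x\ot y\in\Bh^{2n-r,s}\ot\Bh^{r,s}$ with
$x\ot y\equiv x^{\vee*}\ot y^{\vee*}$.

The classical type is $B_n$. In the standard coordinates
$\bar\alpha_0=-\epsilon_1$ and $\alpha_n=\epsilon_n$, and all weights of
these crystals lie in $\Z^n$. Hence
\begin{equation}\label{eq:even}
\ve_i(b)-\vp_i(b)\in2\Z\qquad\text{for $i=0,n$.}
\end{equation}

Classically $\St^{n,s}\cong B((s^n))$ and
$S^{r,s}\cong\bigoplus_{\la\subset(s^r)}B(\la)$. Indeed,
$\Bh^{2n-r,s}\ot\Bh^{r,s}$ has one classical component of each shape
\[
(s+\la_1,\dots,s+\la_n,s-\la_n,\dots,s-\la_1),\qquad\la\subset(s^r),
\]
and its highest weight vector is self-dual by uniqueness. On this
component the local energy function is $H=|\la|-rs$
\cite[Section 3]{OSS1}.

Realize $B(\la)$ by Kashiwara--Nakashima tableaux \cite{KN}. Their reading
words form the component of the Yamanouchi tableau in a tensor power of
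\[
1\xrightarrow{1}\dotsb\xrightarrow{n-1}n\xrightarrow{n}0\xrightarrow{n}
\bar n\xrightarrow{n-1}\dotsb\xrightarrow{1}\bar1 .
\]
For $b$ of shape $\la$ in $S^{r,s}$, or in $\St^{n,s}$ with $r=n$, define
\begin{equation}\label{eq:zo}
z(b)=\#\{\text{letters $0$ in $b$}\},\qquad
o(b)=\#\{k\le r\mid s-\la_k\text{ is odd}\}.
\end{equation}
Extend $z$ and $o$ to tensor products by summing over the factors.

\subsection{Parity functions}
Let $K\subset\{0,n\}$. A \emph{$K$-parity function} on a tensor product of
the crystals above is a function $Z$ with $Z(u)=0$ and, for all $i\in I$,
\begin{equation}\label{eq:parity}
Z(f_ib)-Z(b)=\begin{cases}(-1)^{\ve_i(b)}&\text{if $i\in K$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
By connectedness there is at most one, and we denote it by $Z_K$.

\begin{lemma}\label{lem:add}
If each tensor factor has a $K$-parity function, then their sum is a
$K$-parity function on the product. This sum is invariant under
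reordering the factors.
\end{lemma}
\begin{proof}
If $f_i$ acts on the right factor of $x\ot y$, then
$\ve_i(x\ot y)=\ve_i(y)$. Otherwise
$\ve_i(x\ot y)=\ve_i(x)+\ve_i(y)-\vp_i(y)$. For $i\in K$ this has the parity
of $\ve_i(x)$, by \eqref{eq:even}. So the sum satisfies \eqref{eq:parity}.
Invariance follows from uniqueness.
\end{proof}

\begin{prop}\label{pp:parity}
On $S^{r,s}$ the functions $Z_{\{n\}}$ and $Z_{\{0\}}$ exist and are
nonnegative, and $Z_{\{n\}}=z$. On $\St^{n,s}$ we have $Z_{\{0,n\}}=z$.
\end{prop}
\begin{proof}
The number of zeros satisfies \eqref{eq:parity} with $K=\{n\}$ for
$i\ne0$. This is clear for single letters, and follows for words as in
Lemma \ref{lem:add}. It remains to consider $i=0$.

Put $J=\{2,\dots,n\}$. The node $0$ is not adjacent to $J$, so both
$\ve_0(b)$ and $z(f_0b)-z(b)$ are constant on $J$-components. We may
therefore assume that $b$, and hence its whole $0$-string, is $J$-highest.

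The longest element of type $B_n$ is the longest element for $J$ times
$w=s_1\dotsm s_n\dotsm s_1$. So $b[w]$ is a Yamanouchi tableau. The letter
$n$ occurs once in $w$, and $e_n^{\max}$ lowers $z$ by $0$ or $1$. Hence
$z(b)\in\{0,1\}$. Let $|\wt\,b|$ be the sum of the coordinates of $\wt(b)$.
Every letter other than $0$ contributes $\pm1$ to it, so
\begin{equation}\label{eq:mod2}
\text{$z(b)$ is the remainder of $|\la|-|\wt\,b|$ modulo $2$.}
\end{equation}
The operator $f_0$ raises $|\wt\,b|$ by one.

Let $b=x\ot y\in S^{r,s}$. Its image under the combinatorial $R$-matrix is
$x^{\vee*}\ot y^{\vee*}$, and $\vee*$ preserves $\ve_0$ and $\vp_0$. So $f_0$
acts on the same side in $b$ and in its image. By the defining recursion
of the local energy, $H$ changes by $\pm1$. Hence so does $|\la|$, and
\eqref{eq:mod2} gives $z(f_0b)=z(b)$. Thus $z=Z_{\{n\}}$.

Let $\psi$ be promotion, acting on each ambient factor. Then $\psi^n$
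exchanges $f_i$ and $f_{n-i}$. It sends $u$ to an element of $S^{r,s}$ of
extremal weight, which has no zeros. So $\psi^n$ preserves $S^{r,s}$, and
$Z_{\{0\}}=z\circ\psi^n$.

In $\St^{n,s}$ the shape is fixed, so by \eqref{eq:mod2} the values of $z$
along our $0$-string alternate between $0$ and $1$. We must show that
$z(b)=0$ if $\ve_0(b)=0$. In that case $\psi(b)$ is a highest weight vector
for $\mathfrak{gl}_2\times\mathfrak{gl}_{2n-2}$ in the rectangle $((2s)^n)$.
Its content is therefore $(k,l,(2s)^{n-2},2s-l,2s-k,0^{n-2})$ for some
$k\ge l$. So the type $A$ tableau $b$ has $2s(n-1)$ letters in
$\{1,\dots,n\}$, and $|\wt\,b|=2s(n-1)-ns=(n-2)s$. Since $|\la|=ns$,
\eqref{eq:mod2} gives $z(b)=0$.
\end{proof}

\begin{prop}\label{pp:zero}
The virtual crystals of types $\At$ and $\Atd$ attached to $(r,s)$ are the
zero sets in $S^{r,s}$ of $Z_{\{n\}}$ and $Z_{\{0\}}$ respectively. That of
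type $\Cn$ is the zero set of $Z_{\{0,n\}}$, in $S^{r,s}$ for $r<n$ and in
$\St^{n,s}$ for $r=n$. All of them are aligned.
\end{prop}
\begin{proof}
Let $K$ be the relevant set. The virtual operators are $e_i^2,f_i^2$ for
$i\in K$ and $e_i,f_i$ otherwise. They preserve $Z_K$. For $i\in K$ the
difference $Z_K(b)-Z_K(e_i^{\max}b)$ is the remainder of $\ve_i(b)$ modulo
$2$. As $Z_K\ge0$, the number $\ve_i$ is even on the zero set. So the zero
set is aligned, and on it each $e_j^{\max}$ acts as a power of a virtual
operator. By Lemma \ref{lem:full} it is generated by $u$.
\end{proof}

\section{Fermionic formulas}\label{sec:fermi}

\subsection{Main theorems}
Let $\Phi$ be the map of Theorem \ref{thm:bij} for $\gh$. On paths of type
$A$ it is $\phib$. For a rigged configuration $\rho$ of type $\A$ put
\[
N_n(\rho)=\#\{(i,x)\in\rho^{(n)}\mid x\text{ odd}\},\qquad
N_0(\rho)=\#\{(i,x)\in\rho^{(n)}\mid i+x\text{ odd}\}.
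\]

\begin{theorem}\label{thm:count}
Let $b$ be any element of a tensor product of crystals $S^{r,s}$, with
$1\le r\le n$ and $s\ge1$, and let $\rho=\Phi(b)$. Then
\[
N_n(\rho)=z(b),\qquad N_0(\rho)=o(b).
\]
If factors $\St^{n,s}$ are allowed as well, then
$N_n(\rho)+N_0(\rho)=z(b)+o(b)$.
\end{theorem}

Single factors $V^{n,1}$ cannot be allowed, because tensoring on the right
by $u(V^{n,1})$ changes the parity of every rigging in $\rho^{(n)}$. The
next theorem shows that the list of local statistics is complete.

\begin{theorem}\label{thm:unique}
Let $F$ be a real function on $\bigsqcup_{r,s}S^{r,s}$ such that
$\sum_kF(b_k)$ depends only on $\Phi(b_L\ot\dots\ot b_1)$. Then $F$ is a
linear combination of $z$, $o$ and $d_1,\dots,d_n$.
\end{theorem}

\begin{theorem}\label{thm:image}
Let $\g$ be of any non-simply-laced affine type, let $R$ be any sequence of
rectangles, and let $b\in\Vh_R$. Then $b\in V_R$ if and only if
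$\rho=\Phi(b)$ satisfies the following conditions.
\begin{enumerate}
\item $\rho^{(j)}=\rho^{(\tau(j))}$ for all $j$.
\item For $\g=\At$, $N_n(\rho)=0$. For $\g=\Atd$, $N_0(\rho)=0$. For all
other $\g$, the lengths and riggings in $\rho^{(j)}$ are divisible by
$\gamma_a$ whenever $j\in O_a$.
\end{enumerate}
In particular $\Phi$ is a bijection from the paths in $V_R$ to the
admissible rigged configurations for $\Vh_R$ that satisfy {\rm(1)} and
{\rm(2)}.
\end{theorem}

These three theorems are proved in Appendix \ref{app}.

\subsection{A fermionic formula with three parameters}
Let $S_R$ be the tensor product of the $S^{r_k,s_k}$. Let $E$ be the energy
function of its ambient crystal, normalized by $E(u)=0$ as in
\cite{OSS1}. Define
\[
X(R,\la)=\sum_bq^{-E(b)}\,t_n^{z(b)}\,t_0^{o(b)},
\]
where $b$ runs over the paths of weight $\la$ in $S_R$.

Consider sequences $\nu=(\nu^{(1)},\dots,\nu^{(n)})$ of partitions with
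\[
|\nu^{(a)}|=\sum_ks_k\min(r_k,a)-\la_1-\dots-\la_a .
\]
Let $m_i^{(a)}$ be the number of parts of $\nu^{(a)}$ equal to $i$, and
$c_i^{(a)}$ the length of its $i$-th column. With $\nu^{(0)}$ empty, put
\begin{align*}
p_i^{(a)}&=Q_i(\xi^{(a)}(R))+Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})
 +Q_i(\nu^{(a+1)})\qquad(a<n),\\
p_i^{(n)}&=Q_i(\xi^{(n)}(R))+Q_i(\nu^{(n-1)})-Q_i(\nu^{(n)}),\\
cc(\nu)&=\sum_{i\ge1}\Bigl((c_i^{(n)})^2
 +2\sum_{a<n}c_i^{(a)}(c_i^{(a)}-c_i^{(a+1)})\Bigr).
\end{align*}
All Gaussian binomials below have base $q^2$, and $\qbin{-1}{0}=1$. Define
\[
G_i(m,p)=\sum_{k=0}^m(qt_n)^k\qbin{k+p-1}{k}\qbin{m-k+p}{m-k}\cdot
\begin{cases}t_0^{k}&\text{for $i$ even,}\\
t_0^{m-k}&\text{for $i$ odd.}\end{cases}
\]

\begin{theorem}\label{thm:fermi}
For every sequence of rectangles $R$,
\[
X(R,\la)=\sum_\nu q^{cc(\nu)}\prod_{i\ge1}
\Bigl(G_i(m_i^{(n)},p_i^{(n)})
\prod_{a<n}\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}\Bigr),
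\]
where the sum is over the $\nu$ above with all $p_i^{(a)}\ge0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:image} for $\Dt$, the paths correspond to the
admissible $\rho$ with $\rho^{(j)}=\rho^{(2n-j)}$. Their vacancy numbers
are $p_i^{(a)}$ for $a<n$ and $2p_i^{(n)}$ for $a=n$. By \cite{KSS}, in the
form given in \cite[Section 7.5]{OSS1}, $-E(b)$ is $cc(\nu)$ plus the sum
of all coriggings of $\rho$.

In $\rho^{(n)}$ each rigging has the parity of its corigging. By Theorem
\ref{thm:count}, the term $k$ of $G_i(m,p)$ therefore accounts for the
choices of $k$ odd and $m-k$ even coriggings in $\{0,\dots,2p\}$. The
coriggings of a color $a<n$ occur twice in $\rho$, and they give the
remaining binomials.
\end{proof}

At $(t_n,t_0)=(1,1)$, $(0,1)$ and $(1,0)$ one recovers the formulas of
\cite[Section 7]{OSS1} for $\Dt$, $\At$ and $\Atd$. At $(0,0)$, with all
$r_k<n$, one recovers the formula for $\Cn$. In the last two cases $q^2$
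plays the role of $q$.

\begin{example}
Let $n=2$, $S_R=(S^{1,1})^{\ot3}$ and $\la=(1,1)$. One path is
$0\ot2\ot1$. The other three arise by inserting the empty tableau into
$2\ot1$. For $\nu=((1,1),(1))$ the middle string has rigging $0$, $1$ or
$2$, and for $\nu=((2),(1))$ it has rigging $0$. So exactly one rigged
configuration has an odd rigging, and
$X(R,\la)=t_nq^6+t_0(q^3+q^5+q^7)$.
\end{example}

\subsection{Koornwinder polynomials}
Let $0<q,t_0,t_n<1$. The Koornwinder polynomial
$K_\mu=K_\mu(x;q^2,0;-t_n,-qt_0,0,0)$ \cite{Ko} is the orbit sum of $x^\mu$
plus orbit sums that are lower in dominance order. It is determined by
being orthogonal to these lower orbit sums for the density
\[
\Delta^{\mathrm{s}}=\prod_k
\frac{(x_k^{\pm2};q^2)_\infty}
{(-t_nx_k^{\pm1};q^2)_\infty(-qt_0x_k^{\pm1};q^2)_\infty}
\prod_{j<k}(x_j^{\pm1}x_k^{\pm1};q^2)_\infty
\]
on the unit torus. Here a product over all signs is understood.

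\begin{theorem}\label{thm:K}
Let $R$ consist of single columns, and let $\mu$ be the partition with
these columns. Then
\[
K_\mu=\sum_\la X(R,\la)\sum_{T\in B(\la)}t_n^{z(T)}x^{\wt(T)} .
\]
\end{theorem}
\begin{proof}
We adapt the Demazure operator argument of Sanderson \cite{Sa} and Ion
\cite{I}. The proof of Theorem \ref{thm:count} shows that $o=Z_{\{0\}}$. By
\eqref{eq:parity} the right side is therefore
\[
\chi=\sum_{b\in S_R}q^{-E(b)}t_n^{z(b)}t_0^{o(b)}x^{\wt(b)} .
\]
It is invariant under the classical Weyl group, and it has the required
leading term. It remains to prove orthogonality.

Put $e^{\epsilon_k}=x_k$ and $e^\delta=q$. The real roots of $\Dt$ are
$\pm\epsilon_j\pm\epsilon_k+2m\delta$ and $\pm\epsilon_k+m\delta$. For a
short root $\beta$ let $t_\beta$ be $t_n$ for even $m$ and $t_0$ for odd
$m$. For a long root let $t_\beta=1$. Put
\[
\Delta=\prod_{\beta>0\ \mathrm{real}}
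\frac{1-e^{2\beta}}{1+t_\beta e^\beta}.
\]
For finite sums $F,G$ of exponentials of weights in
$\pm\La_0+\Z^n+\Z\delta$, of levels $1$ and $-1$, let $\langle F,G\rangle$
be the integral of $FG\Delta$ over the torus. With $\alpha=\alpha_i$ define
\begin{align*}
\partial_iF&=\frac{(1+t_\alpha e^\alpha)s_iF
 -(e^{2\alpha}+t_\alpha e^\alpha)F}{1-e^{2\alpha}}\qquad(i\ne0),\\
\partial_0F&=\frac{(1+t_0e^\alpha)(s_0F-e^\alpha F)}{t_0(1-e^{2\alpha})}.
\end{align*}
These operators are idempotent. They are self-adjoint, because $\Delta$
without its factor for $\alpha_i$ is $s_i$-invariant. For $i=0$ one also
uses that this product has no pole in $q^2\le|x_1|\le1$.

Let $m=\langle h_i,\zeta\rangle$. If $m\ge0$, then
$\partial_ie^\zeta=\sum_{k=0}^m c_ke^{\zeta-k\alpha}$. Here $c_k=1$ for even
$k$, and for odd $k$ it is $t_\alpha$ if $i\ne0$ and $t_0^{-1}$ if $i=0$. If
$m<0$, then $\partial_ie^\zeta$ involves only weights strictly between
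$\zeta$ and $s_i\zeta$.

The crystal $S_R$ is a product of KR crystals of type $\Dt$ that are
perfect of level one \cite{O}. So $S_R\ot u_{\La_0}$ is the Demazure
crystal in $B(\La_0)$ with extremal weight $\La_0-\mu$ modulo $\delta$, and
the coefficient of $\delta$ in the weight is $-E$ up to a constant
\cite{FSS,ST}.

Order $\Z^n$ by the Bruhat order, identifying $\xi$ with $\La_0+\xi\in W\La_0$
modulo $\delta$. In this paragraph and the next, $W$ acts on $\Z^n$
through this identification. For $\xi\le-\mu$, let $F_\xi$ be the sum of
$t_n^zt_0^oe^{\wt}$ over the Demazure subcrystal for $\xi$. A Demazure
crystal meets an $i$-string in nothing, in its first element, or in all of
it \cite{Ka1}. A whole $0$-string in $S_R\ot u_{\La_0}$ begins at an
element $b\ot u_{\La_0}$ with $\ve_0(b)=1$. Hence \eqref{eq:parity} gives
$F_{s_i\xi}=\partial_iF_\xi$ whenever $\xi<s_i\xi\le-\mu$.

We claim that $\langle F_\xi,e^{-\La_0-\eta}\rangle=0$ unless $\eta\ge\xi$.
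This is trivial for $\xi=0$. Assume it for $\xi$, let $s_i\xi>\xi$, and
suppose that $\langle F_\xi,\partial_ie^{-\La_0-\eta}\rangle\ne0$. Then
$\partial_ie^{-\La_0-\eta}$ involves a weight $-\La_0-\eta'$ modulo $\delta$
with $\eta'\ge\xi$. By the lifting property, the larger of $\eta'$ and
$s_i\eta'$ is at least $s_i\xi$. This larger element is either $\eta$, or
lies strictly between $\eta$ and $s_i\eta$. In the second case it is the
reflection of $\eta$ in a wall that separates $\eta$ from the fundamental
alcove, so it is smaller than $\eta$. In both cases $\eta\ge s_i\xi$, which
proves the claim.

The Euclidean norm weakly increases along the Bruhat order. Taking
$\xi=-\mu$, we conclude that $\chi$ is orthogonal for $\Delta$ to all
lower orbit sums.

Finally, the sum of the conjugates of $\Delta$ under the classical Weyl
group is $\Delta^{\mathrm s}$. Indeed, $\Delta/\Delta^{\mathrm s}$ is
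$x_1^nx_2^{n-1}\dotsm x_n\prod_k(1+t_n/x_k)$ divided by the Weyl
denominator of type $C_n$, and only the leading monomial survives
antisymmetrization.
\end{proof}

\appendix

\section{Proof of Theorems \ref{thm:count}, \ref{thm:unique} and
\ref{thm:image}}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $K$ be $\{n\}$ or $\{0\}$, or $\{0,n\}$ if factors $\St^{n,s}$ occur.
We first prove
\begin{equation}\label{eq:goal}
\sum_{i\in K}N_i(\Phi(b))=Z_K(b).
\end{equation}
Both sides are invariant under reordering the factors, by (P1),
Proposition \ref{pp:V} and Lemma \ref{lem:add}. They are also unchanged
when the vacuum of an allowed factor is added at either end. This is clear
for the right side. For the left side use (P2). The vacuum of $S^{n,s}$
changes the riggings in $\rho^{(n)}$ by even numbers. That of $\St^{n,s}$
does so for strings of even length, while a string of odd length
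contributes exactly $1$ to $N_0+N_n$ whatever its rigging.

Apply Lemma \ref{lem:absorb} with $U=\bigotimes_ru(S^{r,1})$. It turns the
factors of $b$ into vacua, which can then be removed. So we may assume that
all factors are of the form $S^{r,1}$.

Next apply Proposition \ref{pp:sep} and Remark \ref{rem:sep} to the orbits
$O_a$ and the vacua $u(S^{a,1})$, with $O_n$ at the right end. We may then
assume that $b=y\ot p$. Here each factor of $y$ is $u$ or $f_au$ in some
$S^{a,1}$ with $a<n$, and $p$ is an $n$-pure path in $(S^{n,1})^{\ot L}$.
Thus $Z_K(y)=0$, and $\Phi(b)^{(n)}=\phib(p)$ by (P3).

Write $p=c_{2L}\ot\dots\ot c_1$ with letters $c_t\in\{1,2\}$ of type $A_1$.
The factors in $S^{n,1}$ are the pairs $c_{2k}\ot c_{2k-1}$. On them
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&1\ot1&1\ot2&2\ot2&2\ot1\\ \hline
d_n&0&1&2&1\\
Z_{\{n\}}&0&1&0&0\\
Z_{\{0\}}&0&0&0&1
\end{array}
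\end{equation}
Indeed, the first three elements form the $n$-string of $u$. The last is
the path of shape $(1^{n-1})$. Its classical component contains $e_0u$,
since $e_0$ changes $|\la|$ by one, and $Z_{\{0\}}(e_0u)=1$.

Now run the algorithm of Section \ref{sec:typeA} on $p$. After $t$ letters
all vacancy numbers have the parity of $t$. Consider a maximal run of
letters $2$, in positions $t',\dots,t''$. It follows a letter $1$, after
which no string is singular. So position $t'$ creates a string of length
one whose rigging has the parity of $t'$. Each later position $t$ of the
run lengthens a string by one, and changes the parity of its rigging from
that of $t-1$ to that of $t$.

Hence the run raises $N_n$ by one if $t''$ is odd, raises $N_0$ by one if
$t'$ is even, and has no other effect on these numbers. Runs ending in an
odd position correspond to the pairs $1\ot2$. Runs beginning in an even
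position correspond to the pairs $2\ot1$. With \eqref{eq:table} this proves
\eqref{eq:goal}.

By Proposition \ref{pp:parity} it remains to show that $Z_{\{0\}}=o$ on
$S^{r,s}$. Both are constant on classical components, so let $b$ be the
path of shape $\la$. Put
\[
\nu^{(a)}=\nu^{(2n-a)}=(s-\la_{\min(a,r)},\dots,s-\la_1)
\qquad(1\le a\le n).
\]
With $\la_{r+1}=0$, the vacancy numbers for $a\le r$ are
$\min(i,s-\la_{a+1})-\min(i,s-\la_a)$, doubled if $a=n$. For $r<a\le n$ they
are zero. So $\nu$, with all riggings zero, is admissible, and it has the
weight of $b$. The ambient crystal has only one path of this weight, so this
rigged configuration is $\Phi(b)$. Therefore
$Z_{\{0\}}(b)=N_0(\Phi(b))=o(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By (P1) and (P2), $F$ vanishes on vacua and $\sum_kF(b_k)$ is invariant
under reordering. The same holds for $z$, $o$ and the $d_a$. By
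\eqref{eq:table} we can subtract a linear combination of these from $F$ so
that it vanishes on the $n$-pure elements of $S^{n,1}$ and on
$f_au\in S^{a,1}$ for all $a<n$. The reductions in the preceding proof turn
any element into a product of such elements and vacua. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
First let $\g\ne\At,\Atd$. Membership in $V_R$ is unaffected by reordering
the factors $\Vh^{r,s}$, by Proposition \ref{pp:V}. It is also unaffected by
adding vacua $u(\Vh^{a,1})$ at either end. The same is true of the
conjunction of (1) and (2), by (P1) and (P2).

By Proposition \ref{pp:sep} and Remark \ref{rem:sep} we may therefore assume
that $b=p_n\ot\dots\ot p_1$, where $p_a$ is an $O_a$-pure path in a product
of crystals $\Vh^{a,s}$. For $j\in O_a$ let $p_{a,j}$ be the product of the
ambient factors of color $j$ in $p_a$. By \eqref{eq:comm},
$p_a\equiv\bigotimes_{j\in O_a}p_{a,j}$.

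By Proposition \ref{pp:V}, $b\in V_R$ if and only if, for each $a$, the
$p_{a,j}$ are one and the same path of rank one and this path is a dilation
by $\gamma_a$. By Lemma \ref{lem:dilate} this holds if and only if the
family $(\phib(p_{a,j}))_j$ satisfies (1) and (2).

By (P3) this family has the same partitions $\nu^{(j)}$ as $\Phi(b)$. So we
may assume that the partitions satisfy (1) and the condition on lengths in
(2). The riggings of color $j\in O_a$ and length $i$ in the two families
differ by a sum of terms $mQ_i(\nu^{(k)})$, one for each $c<a$. Here
$k\in O_c$, and $m$ is the number of neighbors of $j$ in $O_c$. These terms
do not depend on $j\in O_a$.

By \eqref{eq:Psi}, $m\gamma_c=-\gamma_a\langle h_a,\alpha_c\rangle$. Now
$\gamma_a$ divides $i$, and $\gamma_c$ divides each part $l$ of $\nu^{(k)}$.
So $\gamma_a$ divides $m\min(i,l)$. Hence one family satisfies (1) and (2) if
and only if the other does. This proves the theorem for these types.

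Let $\g=\At$ or $\Atd$ with $n\ge2$. The case $\Dt$ shows that (1) holds if
and only if $b\in S_R$. Now apply Theorem \ref{thm:count} and Proposition
\ref{pp:zero}, recalling that $z$ and $o$ are nonnegative.

Finally let $n=1$, so that $\Vh^{1,s}=B^{1,s}\ot B^{1,s}$ is of type
$A_1^{(1)}$. By the tensor product rule, each of $\hat f_0,\hat f_1$
preserves the parity of $\hat\ve$ for the other node, and alternating
$\hat e_0^{\max}$ and $\hat e_1^{\max}$ leads from any element to $u$. So
$V^{1,s}$ is the set where $\hat\ve_1$ is even for $A_2^{(2)}$, and the set
where $\hat\ve_0$ is even for $A_2^{(2)\dagger}$. Identify $\Vh^{1,s}$ with
the set of $2$-pure elements of $S^{2,s}$ for $n=2$. The path of depth $k$ has
shape $(s,s-k)$ there, and has $\hat\ve_0=2s-k$ in type $A_1^{(1)}$. So the
two parities are $z$ and $o$, and Theorem \ref{thm:count} and (P3) complete
the proof.
\end{proof}

\end{document}
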